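# Indexing Two-Dimensional Texts for Rectangular Patterns in Linear and in Succinct Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matrix with $n$ cells can be indexed in $O(n)$ words for square patterns (Giancarlo, 1995). For arbitrary rectangular patterns, the best known index takes $O(n\log n)$ words (Gawrychowski and Górkiewicz, 2025). We give an $O(n)$-word index that finds an occurrence of any rectangular pattern with $m$ cells, and counts all occurrences, in optimal $O(m)$ time. It reports them in $O(m+\mathrm{occ}\log^\varepsilon n)$ time. We also give an index that adds only $o(n)$ bits to the text and has polylogarithmic query overhead. Compact indexing of this kind was open even for square patterns. Finally, we show that $O(m+\mathrm{occ})$ reporting time requires superlinear space on a pointer machine.

## 1. Introduction

The text $T$ is an $H\times W$ matrix with $n=HW$ cells over an integer alphabet of size $\sigma\le n^{O(1)}$. A query is an $h\times w$ matrix $P$ with $m=hw$ cells, which occurs $\mathrm{occ}$ times in $T$ as a contiguous submatrix. We use the word RAM with $\Theta(\log n)$-bit words. Throughout, $\varepsilon>0$ is an arbitrary constant.

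### Previous results

Giancarlo [15] generalized suffix trees to square patterns. For rectangles, he gave an index of size $O(n\min(H,W))$ and proved this size optimal within a class of tree-shaped indexes [14]. Over thirty years later, Gawrychowski and Górkiewicz [13] reduced the size to $O(n\log n)$. To our knowledge, theirs is the best previous bound.

| Source | Patterns | Words | Reporting time |
|---|---|---|---|
| [15], constant $\sigma$ | squares | $O(n)$ | $O(m+\mathrm{occ})$ |
| [14], constant $\sigma$ | rectangles | $O(n\min(H,W))$ | $O(m+\mathrm{occ})$ |
| [13] | rectangles | $O(n\log n)$ | $O(m+\mathrm{occ}\log^\varepsilon n)$ |
| [13] combined with [1] | rectangles | $O(n\log^{1+\varepsilon}n)$ | $O(m+\mathrm{occ})$ |
| **Theorem 1(a)** | rectangles | $O(n)$ | $O(m+\mathrm{occ}\log^\varepsilon n)$ |
| **Theorem 1(b)** | rectangles | $O(n\log^\varepsilon n)$ | $O(m+\mathrm{occ})$ |

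A second question is whether an efficient index can fit in $O(n\log\sigma)$ bits, even for square patterns [21]. Ganguly, Gibney, Shah and Thankachan [12] call this "a major open problem". In our notation, their structure takes $O(n\log\sigma+n\log\log n)$ bits. It answers a two-dimensional suffix array query in $O(n/(\sigma\log n)^c)$ time, for any constant $c$.

### New results

**Theorem 1.**

(a) There is an $O(n)$-word index that counts the occurrences of any rectangular pattern, and returns one if it exists, in $O(m)$ time. It reports all occurrences in $O(m+\mathrm{occ}\log^\varepsilon n)$ time.

(b) With $O(n\log^\varepsilon n)$ words, reporting takes $O(m+\mathrm{occ})$ time.

**Theorem 2.** For every constant $c$, there is an index of $O(n/\log^c n)$ bits, in addition to the read-only text, that counts the occurrences of any rectangular pattern in $O(m+\operatorname{polylog} n)$ time. It then reports each occurrence in $\operatorname{polylog} n$ time.

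**Theorem 3.** On a pointer machine, an index with reporting time $(m\log n)^{O(1)}+O(\mathrm{occ})$ needs $\Omega(n\log n/\log\log n)$ space, even over three letters.

All queries are deterministic and always correct, and their time bounds are worst-case. Preprocessing takes expected polynomial time.

We do not decide whether the word RAM allows $O(n)$ words and $O(m+\mathrm{occ})$ time simultaneously. Section 8 shows that this would improve the best known space bound for four-dimensional range reporting.

### Method

We adapt the approach that Kociumaka and Radoszewski [19] use to shrink $k$-mismatch indexes. Its central idea is to avoid storing the most expensive sorted lists.

- Such a list is encoded by monotone maps into a stored list, with bit costs that telescope. We use this in Section 6. The device has roots in [8, 9].
- Only a sample of the list is kept for searching, and the entries between samples are recovered on demand. We use this in Sections 5 and 7.
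- Long patterns are handled separately, with sparse anchors, two tries and range reporting. We use this in Section 4, as does [13].

The obstacle in two dimensions is that each width $w$ needs its own structure. With anchors of density $1/w$, the total size is $\sum_w n/w=\Theta(n\log n)$.

Our main new ingredient is a text-dependent choice of anchors whose total cost over *all* widths is $O(n)$ (Lemma 5). An occurrence that misses the anchors is either the first occurrence of the pattern or a copy of an earlier one. Following copies is an idea from Lempel–Ziv indexes [16] and block trees [6, 20], but we assume no compressibility.

## 2. Tools

We assume $w\le h$, and build a second index on the transpose for the other case. We also assume $h\le H$ and $w\le W$.

Pad $T$ at the bottom and right with a new symbol to obtain a $6H\times6W$ matrix $T^+$. A *rectangle* is a contiguous submatrix of $T^+$ together with its *position*, the top-left cell $(y,x)$. Positions are compared in row-major order, which is invariant under translation.

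A matrix of width $w$ is also read as a string whose letters are its rows. We write $P[i..j)$ for rows $i,\dots,j-1$ of $P$.

We use the following published results, with $N,r=O(n)$.

- **(A)** A static dictionary on $N$ keys of $O(\log n)$ bits takes $O(N+1)$ words and has $O(1)$ lookup time [11].
- **(B)** An increasing sequence of $N$ integers in $[1,r]$ takes $O(N(1+\log(r/N)))$ bits plus $O(1)$ words, with $O(1)$ access time [22]. By adding its index to each term, a nondecreasing sequence of $O(n)$ integers in $[0,O(n)]$ takes $O(n)$ bits.
- **(C)** For a set of $N$ keys of $O(\log n)$ bits, $O(N\log\log n)$ bits plus $O(1)$ words suffice to return the rank of any key in the set in $O(1)$ time [3].
- **(D)** For $N$ points in $[1,N]^2$, the $k$ points in a query box can be reported in $O((1+k)\log^\varepsilon n)$ time using $O(N)$ words [7]. They can be reported in $O(\log\log n+k)$ time using $O(N\log^\varepsilon n)$ words [1].

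### Signatures

We use Karp–Rabin fingerprints [17]. Take a prime $q=n^{O(1)}$ exceeding $\sigma+2(36n)^4$ and a nonzero $\alpha$ modulo $q$. Put
$$\varphi(R)=\sum_{i,j}R[i,j]\,\alpha^{6Wi+j}\bmod q .$$

Two rectangles of the same shape and different contents collide for fewer than $36n$ values of $\alpha$. There are at most $(36n)^3$ such pairs, so at least half of the choices of $\alpha$ cause no collision. Fix an $\alpha$ with no collision among rectangles whose sides are powers of two.

The *signature* of an $a\times b$ matrix consists of its shape and the fingerprints of its four corner submatrices of shape $2^{\lfloor\log a\rfloor}\times2^{\lfloor\log b\rfloor}$. Rectangles of $T^+$ have equal signatures exactly when they have equal contents.

Two-dimensional prefix sums and a table of the powers $\alpha^{\pm i}$ take $O(n)$ words and give any signature in $O(1)$ time. The same holds for submatrices of $P$ after $O(m)$ preprocessing. We order rows of equal width by signature, and strings of rows lexicographically.

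### Assuming that the pattern occurs

**From now on we assume that $P$ occurs in $T$.** Under this assumption, all signature tests involving $P$ are exact.

To remove the assumption, we will give a procedure that, under it, finds one occurrence in $O(m)$ time, or $O(m+\operatorname{polylog}n)$ time for Theorem 2. On an arbitrary pattern, run this procedure for its guaranteed number of steps, aborting on any invalid operation. Then compare $P$ cell by cell with $T$ at the returned position. This succeeds if and only if $P$ occurs.

### Prefix search

**Lemma 4.** Let $s\ge1$ be an integer. Consider $N$ strings read from rectangles of width $w$, all downward or all upward. Their compacted trie can be stored in $O(N+1)$ words so that the following query takes $O(s+|Q|/s)$ time. Given a string $Q$ read in the same way from $P$ or $T^+$, find the highest node whose label has prefix $Q$, or determine that there is none.

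*Proof.* Each node stores a location of its label and the interval of sorted strings below it. For an edge spanning string depths $(a,b]$, insert up to two keys into a dictionary. They are the signatures of its path label cut at depth $a+1$ and at the least multiple of $s$ in $(a,b]$, if there is one.

For empty $Q$, return the root. Otherwise, look up each prefix of $Q$ whose length is a multiple of $s$ or exceeds $|Q|-s$.

Suppose $Q$ ends on an edge $e$ spanning $(a,b]$. Either $a+1>|Q|-s$, or $(a,|Q|]$ contains a multiple of $s$. In both cases a key of $e$ is found. Every key found lies on the path spelling $Q$, so the longest one identifies $e$. A final signature test detects the case in which $Q$ is not in the trie. ∎

## 3. Anchors for all widths at once

The *scale* of an integer $z\ge1$ is the unique power of two $s$ with $2s-1\le z\le4s-2$. Exactly $2s$ integers have scale $s$.

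For a pattern, let $s$ be the scale of $w$, let $t$ be the scale of $h$, and put $g=\min(t,s^2)$. Then $s\le g\le s^2$ and $g^3\le t^2s^2$. Hence
$$gs\le m,\qquad g\le m^{2/3},\qquad g\,(s+h/s)\le2m. \tag{1}$$

We call $(s,g)$ the *level* of the pattern. We prepare every level, that is, every pair of powers of two with $s\le g\le s^2$, $g\le H$ and $s\le W$.

At level $(s,g)$, cover the positions of $T$ with a grid of $g\times s$ *tiles*. There are at most $4n/(gs)$ of them. For the tile with top-left position $(y,x)$:

- its *core* is the $g\times s$ rectangle at $(y+g-1,\,x+s-1)$;
- its *hull* is the $5g\times5s$ rectangle at $(y,x)$.

The core lies in the hull, the hull lies in $T^+$, and the cores of one level are disjoint. We also have the following two facts, the first because $h\ge2g-1$ and $w\ge2s-1$.

- **(F1)** An occurrence of $P$ positioned in a tile contains that tile's core, at an offset in $[0,g)\times[0,s)$.
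- **(F2)** A $4g\times4s$ rectangle positioned in a tile lies in that tile's hull.

Call a rectangle *fresh* if its content occurs at no earlier position of $T^+$. A rectangle containing a fresh rectangle is itself fresh, since an earlier copy of the larger would contain an earlier copy of the smaller.

If $g=s^2$, every tile is an *anchor*. If $g<s^2$, each tile has exactly one of three types:

- *new*, if its core is fresh;
- *copied*, if its hull is not fresh;
- *anchor*, if its hull is fresh but its core is not.

Let $a(s,g)$ be the number of anchors at level $(s,g)$. An anchor will cost $O(s^2)$ words, from its $s$ columns and the $2s$ widths of scale $s$.

**Lemma 5.** $\displaystyle\sum_{(s,g)}s^2\,a(s,g)=O(n)$.

*Proof.* A level with $g=s^2$ contributes at most $4n/s$. These terms sum to $O(n)$.

For the other levels, fix the ratio $r=g/s$. Call a cell *central* in a core if the core has at least $\lfloor g/4\rfloor$ rows on each side of it and at least $\lfloor s/4\rfloor$ columns on each side of it. Every core has at least $gs/4$ central cells.

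Suppose a cell $p$ is central in the cores of two anchors, at levels $(s,rs)$ and $(s',rs')$ with $s'\ge32s$. The hull of the smaller anchor lies within $5rs$ rows and $5s$ columns of $p$. The core of the larger extends at least $8rs$ rows and $8s$ columns from $p$ in each direction. So the larger core contains the smaller hull, which is fresh. The larger core is then fresh, contradicting the definition of an anchor.

Thus each cell is central in at most five anchor cores of ratio $r$, and
$$\sum_s a(s,rs)\cdot\frac{rs^2}{4}\le5\cdot36n .$$
Ratio $r$ therefore contributes $O(n/r)$. Summing over $r=1,2,4,\dots$ proves the lemma. ∎

## 4. Reporting occurrences

Fix the level $(s,g)$ of $P$. For each copied tile, fix a shift $\Delta$ that takes its hull to an earlier rectangle with the same content. The *parent* of a position $p$ in that tile is $p+\Delta$.

Copied tiles exist only when $g<s^2$, and then $g=t$. By (F2),
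$$\text{a position and its parent carry equal }4t\times w\text{ rectangles.}\tag{2}$$

In particular, one is an occurrence of $P$ exactly when the other is. Parents precede their children, so the occurrences form a forest. Its *roots* are the occurrences positioned in new tiles or in anchors. We find the roots and then traverse the forest, which reports each occurrence once.

**Lemma 6.** With $O(n)$ words over all levels, the children of any position can be listed in constant time plus constant time per child.

*Proof.* Shift each copied tile by its $\Delta$ and cut the result into $s$ vertical segments of length $g$, each labelled $\Delta$. The children of $p$ are the positions $p-\Delta$, over all segments containing $p$.

For every column $x$ and integer $j$, store the segments in column $x$ whose top row lies in $[jg,(j+1)g)$, sorted by top row. The segments containing $(y,x)$ are those in column $x$ with top row in $(y-g,y]$. They form a prefix of the list for $j=\lfloor y/g\rfloor$ and a suffix of the preceding list, so two scans find them.

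One level takes $O(n/g)$ words. Over all levels, $\sum_s\sum_{g\ge s}n/g=O(n)$, since $s$ and $g$ are powers of two. ∎

**Lemma 7.** At most one occurrence is positioned in a new tile. It can be found in $O(m)$ time, using $O(n)$ words over all levels.

*Proof.* Store the positions of the fresh cores in a dictionary keyed by signature. Their contents are distinct, and one level takes $O(n/(gs))$ words.

For each of the $gs\le m$ offsets $o\in[0,g)\times[0,s)$, look up the $g\times s$ submatrix of $P$ at $o$. If it equals a fresh core at position $c$, call $c-o$ a *candidate*. This position lies in the tile of that core.

Let $p$ be any occurrence. The content of that core also occurs at $p+o$, so freshness gives $c\le p+o$. Hence every candidate is at most $p$. If $p$ lies in a new tile, then (F1) shows that $p$ is itself a candidate, so it is the largest one. It therefore suffices to test the largest candidate. ∎

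### Roots in anchors

A *base* is a position in the bottom row of an anchor. A level has $N=s\cdot a(s,g)$ bases. Every position in an anchor is uniquely of the form $b-(u,0)$, with $b$ a base and $0\le u<g$.

For each width $w$ of scale $s$ and each base $b=(y,x)$, define two strings of rows, restricted to columns $[x,x+w)$:

- $U_b$ consists of rows $y-1,y-2,\dots,y-g+1$, read upward;
- $D_b$ consists of rows $y,y+1,\dots$, down to the bottom of $T^+$.

Then $P$ occurs at $b-(u,0)$ if and only if
$$U_b\text{ starts with the reverse of }P[0..u)\quad\text{and}\quad D_b\text{ starts with }P[u..h).\tag{3}$$

Store both families using Lemma 4 with parameter $s$. Represent each base by the point (rank of $U_b$, rank of $D_b$), breaking ties arbitrarily, and store these points in the linear-space structure (D). By Lemma 5, the total number of words over all levels and widths is
$$\sum_{(s,g)}2s\cdot O\bigl(1+s\cdot a(s,g)\bigr)=O(n).\tag{4}$$
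Here the terms coming from the $1$ sum to $O(\sqrt n\log n)$, because $s\le\min(H,W)$.

Put $\delta=\min(\varepsilon/2,1/5)$, $\mu=\log^\delta n$ and $\eta=\mu^{1/3}$. Call $P$ *long* if $m>\mu$, and *short* otherwise. We use (D) with query time $O((1+k)\eta)$.

For each $u<g$, two prefix searches turn (3) into a range query. By (1), all the prefix searches take $O(m)$ time. For a long pattern, $g\eta\le m^{2/3}m^{1/3}=m$. Together with Lemmas 6 and 7, this reports the occurrences of a long pattern in $O(m+\mathrm{occ}\cdot\eta)$ time.

## 5. Counting long patterns

**Lemma 8.** Let $P$ be long. Let $P'$ be the content of a given rectangle of width $w$ and height at most $4t$ that has $P$ as a prefix. The $k$ positions of $T^+$ where $P$ occurs but $P'$ does not can be listed in $O(m+k\eta)$ time.

*Proof.* By (2), these positions form a union of whole trees of the occurrence forest, so it suffices to find their roots. The root from Lemma 7, if any, is checked with one signature test.

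For roots in anchors, fix $u<g$. The strings $P$ and $P'$ have the same first $u$ rows, so they impose the same condition on $U_b$ in (3). The interval of $D$-ranks for $P'$ is contained in that for $P$. Their difference consists of at most two intervals, giving at most two range queries.

Since $P'$ has at most $4h$ rows, the prefix searches still take $O(m)$ time in total. ∎

For each width $w$, of scale $s$, and each power of two $t\in[s,H]$, let $\tau=\lceil(st)^{2/3}\rceil$. Consider the sorted list of the $n$ rectangles of shape $4t\times w$ positioned in $T$.

We do not store this list. We keep every $\tau$-th entry in a trie from Lemma 4 with parameter $s$. Each node also stores how many entries of the *full* list start with its label. The total number of words is
$$\sum_s\sum_{t\ge s}2s\cdot O\!\left(\frac n{(st)^{2/3}}\right)=O\Bigl(n\sum_s s^{-1/3}\Bigr)=O(n).$$

The occurrences of $P$ form an interval $I$ of the full list. Search for $P$ in the trie of samples.

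- If no sample starts with $P$, then $|I|<\tau$. We report all occurrences and count them.
- Otherwise, let $P'$ be the label of the node found. The entries starting with $P'$ form a subinterval $I'\subseteq I$, whose size is stored. It contains every sample in $I$, so $|I\setminus I'|<2\tau$. We count $I\setminus I'$ using Lemma 8.

Both cases take $O(m+\tau\eta)=O(m)$ time. Both also produce an occurrence, namely a reported position or a sample.

## 6. Short patterns

For $m\le\mu$, Lemmas 6 and 7 still apply, but even one range query may exceed the $O(m)$ budget. We replace range queries with implicit lists. We only need widths, heights and values of $g$ that are at most $\mu$.

### Names

The *name* of a $k\times w$ content is its rank among the distinct contents of that shape in $T^+$. The empty string has name 1.

Represent a nonempty content by the key (name of all rows but the last, signature of the last row). These keys are ordered in the same way as the contents, so (C) maps a key to its name in $O(1)$ time. All shapes together take $O(n\mu^2\log\log n)$ bits. We can thus compute the names $\nu_k$ of $P[0..k)$, for all $k\le h$, in $O(h)$ time.

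For each shape, use (B) to store the number of rectangles with name less than $\nu$, as a function of $\nu$. This takes $O(n)$ bits per shape and gives $\mathrm{occ}$ as a difference of two values.

For each width $w$, level $(s,g)$, offset $u<g$ and height $k$, similarly store
$$C_{u,k}(\nu)=\#\{\text{bases }b:\text{ the }k\times w\text{ rectangle at }b-(u,0)\text{ has name}<\nu\}.$$
These tables take $O(n\mu^4)$ bits in total. Since $\mu\le\log^{1/5}n$, all the above fits in $O(n)$ words.

### Implicit lists

Fix a width and a level with $N$ bases. For a node $v$ in the trie of the strings $U_b$, let $L_v$ list the bases below $v$ in order of $D$-rank.

Only the root's list is stored explicitly. Any other $L_v$ is a subsequence of its parent's list $L_{v'}$. We store the increasing sequence of its indices in $L_{v'}$ using (B). Apart from $O(1)$ words per node, this costs
$$O\bigl(1+\log|L_{v'}|-\log|L_v|\bigr)$$
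bits for each base in $L_v$.

The path of a base has fewer than $g$ edges, so its costs telescope to $O(g+\log N)=O(\log n)$ bits. All the lists therefore take $O(N+1)$ words, which sums to $O(n)$ by (4). Any entry of any list is recovered in $O(g)$ time by following the maps up to the root.

### Queries

For each $u<g$, use Lemma 4 to find the node $v$ for the reverse of $P[0..u)$, skipping $u$ if there is none. By (1), this takes $O(m)$ time in total.

The $h\times w$ rectangle at $b-(u,0)$ is smaller than $P$ in exactly two cases:

1. Its first $u$ rows are smaller than $P[0..u)$. This holds for $C_{u,u}(\nu_u)$ bases.
2. We have $b\in L_v$, and the first $h-u$ rows of $D_b$ are smaller than $P[u..h)$. These bases form a prefix of $L_v$.

The bases satisfying (3) immediately follow that prefix. They are therefore the entries $L_v[i]$, indexed from 1, with
$$C_{u,h}(\nu_h)-C_{u,u}(\nu_u)\;<\;i\;\le\;C_{u,h}(\nu_h+1)-C_{u,u}(\nu_u).$$

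Each entry is recovered in $O(g)$ time, and $g\le m\le\mu$. With Lemma 7, we thus find one root in $O(m)$ time. With Lemma 6, we find all occurrences in $O(m+\mathrm{occ}\cdot\mu)$ time.

### Proof of Theorem 1

Sections 4–6 prove part (a). They also provide the $O(m)$-time search for one occurrence required in Section 2.

For part (b), we add two components. For long patterns, use the second structure in (D). By (4), it takes $O(n\log^\varepsilon n)$ words. The query time is $O(m+g\log\log n+\mathrm{occ})$, which is $O(m+\mathrm{occ})$ because $g\le m^{2/3}$ and $m>\log^\delta n$.

For each of the at most $\mu^2\le\log^\varepsilon n$ short shapes, store a dictionary from signatures to explicit occurrence lists. This takes $O(n)$ words per shape. ∎

**Remark on preprocessing.** Without counting, the index of part (a) can be built in $n\operatorname{polylog}n$ expected time, comparable to [13].

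- For (D), use the range successor structure of [4]. It has the same bounds, is built in near-linear time, and returns points one at a time. A first occurrence is then found without Section 5.
- Verify $\alpha$ on power-of-two shapes in order of size, by checking that rectangles with equal fingerprints have equal halves.
- Classify the tiles by sorting the signatures of all rectangles of $O(\log^2n)$ shapes.
- Sort the $O(n)$ strings $U_b,D_b$ and build their tries, using $O(\log n)$ signature tests per comparison.
- Build the polylogarithmically many tables of Section 6 directly.

## 7. A succinct index

We again keep only samples of sorted lists. This time the missing entries are recovered by Fiat–Naor function inversion, in the following form due to Bibbens, Borevitz and McCauley [5].

- **(E)** Let $f:[N]\to[N-1]$ be computable in time $E$, with at most $\tau$ preimages per value. There is an $O(N/\tau)$-word structure that returns all preimages of any value in $O(\tau^3(E+\log\tau)\log^4\tau)$ time.

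Function inversion has been applied to implicit sets in [2] and to one-dimensional text indexes in [5, 23]. The next lemma follows that line of work. Put $\tau=\lceil\log^{c+3}n\rceil$.

**Lemma 9.** Suppose a total order on $[N]$, with $N=O(n)$, admits comparisons in $\operatorname{polylog}n$ time. With $O(1+N/\tau)$ words, we can find the rank of an element, or the element of a given rank, in $\operatorname{polylog}n$ time.

*Proof.* If $N\le\tau^{10}$, sort at query time. Otherwise, cut the sorted list into blocks of $\tau$ entries and store the first entry of each block. Let $f(i)$ be the number of the block containing $i$. Binary search among the stored entries evaluates $f$ in $\operatorname{polylog}n$ time. To answer either query, recover the relevant block using (E) and sort it. ∎

### Proof of Theorem 2

*Signatures.* Here we only need rectangles inside $T$. Let $\Phi(y,x)$ be the fingerprint sum over rows $[0,y)$ and columns $[0,x)$. Store it only when $y$ or $x$ is a positive multiple of $\tau$. This takes $O(n/\tau)$ words.

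Round $y,x$ down to multiples $y_0,x_0$ of $\tau$. Then $\Phi(y,x)$ equals $\Phi(y_0,x)+\Phi(y,x_0)-\Phi(y_0,x_0)$ plus the terms of fewer than $\tau^2$ cells. We read those cells from $T$ and compute powers of $\alpha$ by repeated squaring.

Signatures thus take $\operatorname{polylog}n$ time. So does a lexicographic comparison, by binary search for the first differing row.

*Structure.* For each $w\le\min(H,W)$, let the bases be all positions $(y,x)$ of $T$ with $w\mid y$ and $x+w\le W$, as in [13]. There are $N_w\le2n/w$ of them, and they can be numbered arithmetically. Define $U_b$ and $D_b$ as before, but extending to the borders of $T$.

Apply Lemma 9 to the following orders, breaking ties by position:

- the order by $U_b$, with ranks $\rho(b)$ counted from 0;
- for each $0\le j\le\log N_w$, the order $\prec_j$ by the pair $(\lfloor\rho(b)/2^j\rfloor,\,D_b)$.

A comparison in $\prec_j$ uses two rank queries in the first order, so it takes $\operatorname{polylog}n$ time. The total number of words is
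$$\sum_wO(\log n)\left(1+\frac{n}{w\tau}\right)=O\!\left(\sqrt n\log n+\frac{n\log^2n}{\tau}\right),$$
which is $O(n/\log^cn)$ bits.

*Queries.* Every occurrence is uniquely of the form $b-(u,0)$ with $0\le u<w\le h$. For each $u$, binary search finds the interval of ranks $\rho(b)$ satisfying the first condition of (3). Split it into $O(\log n)$ dyadic intervals.

The bases with $\rho(b)\in[i2^j,(i+1)2^j)$ occupy the same interval of ranks in $\prec_j$, where they are sorted by $D_b$. Another binary search isolates those satisfying the second condition of (3).

The sizes of the resulting intervals sum to $\mathrm{occ}$, and Lemma 9 recovers each entry in $\operatorname{polylog}n$ time. Finding the intervals takes $O(m+w\Lambda)$ time for some $\Lambda=\operatorname{polylog}n$. Finally, $w\Lambda\le w^2+\Lambda^2\le m+\Lambda^2$. ∎

The same space also supports the two-dimensional suffix array and inverse suffix array queries of [12, 21] in $\operatorname{polylog}n$ time. A two-dimensional suffix is the largest square at a position, read in L-shaped layers. Two suffixes can be compared with $O(\log n)$ signature tests: find their largest common square, then the first mismatch in the next layer. Lemma 9 therefore applies to their order.

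## 8. A barrier to constant time per occurrence

In the pointer machine model, an index is a directed graph of constant out-degree. Each node is labelled with at most one text cell. A query explores the graph from a source and pays for the nodes it visits. For each occurrence, it must visit a node labelled with some cell of that occurrence.

Chazelle [10] proved the following in the corresponding model for points. Reporting the $k$ points in a $d$-dimensional box, out of $N$ points, in $O(\operatorname{polylog}N+k)$ time requires $\Omega(N(\log N/\log\log N)^{d-1})$ nodes.

### Proof of Theorem 3

Take $N$ points in four dimensions and replace their coordinates by ranks. Put $\beta=\lceil\log\log N\rceil$ and $\ell=\lceil(\log N)/\beta\rceil$. Write each coordinate as $\ell$ digits of $\beta$ bits.

Represent a point by a square gadget of side $2\ell+\beta$ over the alphabet $\{0,1,\star\}$. Its central $\beta\times\beta$ square is filled with $\star$. Four arms of thickness $\beta$ and length $\ell$ extend left, right, up and down. Each arm spells one coordinate, one digit per cross-section, with the most significant digit nearest the centre. All other cells are 0.

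Place the gadgets side by side. The resulting text has $n=\Theta(N\ell^2)$ cells.

A *canonical box* prescribes some number of leading digits of each coordinate. Encode it as a rectangular pattern consisting of the central square, four arms spelling the prescribed digits, and zeros in the corners. This pattern has $O(\ell^2)$ cells.

In any occurrence, the pattern's square of stars must coincide with the centre of a gadget. The occurrence then lies inside that gadget. Hence the occurrences correspond one-to-one to the points in the canonical box.

Every interval is a disjoint union of $O(2^\beta\ell)$ intervals defined by digit prefixes. Every box is therefore a disjoint union of $O((2^\beta\ell)^4)=\operatorname{polylog}N$ canonical boxes.

Relabel each node of the index with the point whose gadget contains its cell. The result answers four-dimensional range reporting queries in $O(\operatorname{polylog}N+k)$ time. By Chazelle's bound, its size is
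$$\Omega(N\ell^3)=\Omega(n\log n/\log\log n).\qquad∎$$

The reduction also works on the word RAM. An $O(n)$-word index with $O(m+\mathrm{occ})$ reporting time would give four-dimensional range reporting in $O(\operatorname{polylog}N+k)$ time and $O(N(\log N/\log\log N)^2)$ words. The best space bound we know for that problem is $O(N\log^{2+\varepsilon}N)$ [7, 18], which Theorem 1(b) recovers through this reduction.
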